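\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Ex}{Example}
\newtheorem{rmk}{Remark}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bx}{\bs{x}}
\newcommand{\by}{\bs{y}}
\newcommand{\bz}{\bs{z}}
\newcommand{\bm}{\bs{m}}
\newcommand{\bp}{\bs{p}}
\newcommand{\be}{\bs{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}

\title{Duplication formulae and the Lancaster problem for sampling without replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
{\small
Diaconis and Griffiths (2014, 2018) prove hypergroup properties for orthogonal polynomials on the multinomial distribution. We obtain such theorems for dependent sampling, where the polynomials are multivariate Hahn polynomials. Let $N$ balls be drawn without replacement from an urn with at least $N$ balls of each colour. The reproducing kernel polynomials then always satisfy a duplication formula, whose mixing measure is the distribution of a count of matches. The full Hahn basis has the hypergroup property if and only if each colour class is at least as large as all the preceding classes together. For a P\'olya urn the kernel formula holds if and only if the two smallest parameters differ by at least $2N-2$. Whenever one of these formulae holds, it determines all the corresponding Lancaster distributions and reversible Markov chains. For chains with kernel eigenfunctions the worst starting state is found, and the worst case distance to stationarity is exactly that of a two-colour chain. The multinomial theorems are limiting cases.

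\medskip\noindent
\emph{Keywords:} Bernoulli--Laplace urns; duplication formula; hypergroup property; Lancaster distributions; multivariate Hahn polynomials; multivariate hypergeometric distribution; reproducing kernel polynomials.
}

\section{Introduction and summary}

This section recalls the Lancaster problem, describes the results and relates them to earlier work.

Let $\pi$ be a distribution on a finite set, with an orthogonal basis $\{P_\nu\}$ in which $P_0=1$. Put $h_\nu^{-1}=\E[P_\nu^2]$. A sequence $\rho$ with $\rho_0=1$ is a \emph{Lancaster sequence} if
\begin{equation}\label{lanc}
\pi(x)\pi(y)\sum_\nu \rho_\nu h_\nu P_\nu(x)P_\nu(y)\ge 0\quad\text{for all }x,y
\end{equation}
(Lancaster, 1969). These are the eigenvalue sequences of the reversible Markov chains with stationary distribution $\pi$ and eigenfunctions $P_\nu$. The basis has the \emph{hypergroup property} at a state $e$ if it can be scaled so that $P_\nu(e)=1$ and then
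\begin{equation}\label{hyper}
T_y(x,z):=\pi(z)\sum_\nu h_\nu P_\nu(x)P_\nu(y)P_\nu(z)\ge0\quad\text{for all }x,y,z.
\end{equation}
This property solves the Lancaster problem; see Bakry and Huet (2008). Eagleson (1969) proved it for the binomial distribution, and Gasper (1972) settled it for Jacobi polynomials.

There are two extensions of Eagleson's theorem to the multinomial. Diaconis and Griffiths (2014) treat a full basis of multivariate Krawtchouk polynomials. Diaconis and Griffiths (2018) treat the reproducing kernel polynomials, for which $\rho_\nu$ depends only on the degree. Both proofs use the independence of the trials, which reduces positivity to the case of a single trial.

No such reduction is available for sampling without replacement or for a P\'olya urn. These give the stationary distributions of the Bernoulli--Laplace and Moran chains, whose eigenfunctions are the multivariate Hahn polynomials of Karlin and McGregor (1975); see Khare and Zhou (2009). Consider a sample of $N$ from an urn with $m_i\ge N$ balls of colour $i$, $i=1,\ldots,d$. We prove the following.
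\begin{itemize}
\item The kernel polynomials satisfy a duplication formula in one-dimensional Hahn polynomials, with no further condition on the $m_i$ (Theorem \ref{thm:H}).
\item The full Hahn basis, with $m_1\le m_2$, has the hypergroup property if and only if $m_j\ge m_1+\cdots+m_{j-1}$ for every $j$ (Theorem \ref{thm:full}).
\item For a P\'olya urn with parameters $\alpha_1\le\cdots\le\alpha_d$, the kernel formula holds if and only if $\alpha_2-\alpha_1\ge 2N-2$ (Theorem \ref{thm:P}).
\end{itemize}
The Lancaster sequences follow in Theorem \ref{thm:L}, and an exact reduction of rates of convergence to two colours in Theorem \ref{thm:worst}.

The closest earlier work is as follows. When $d=2$ and $m_1=N$ the polynomials are the spherical functions of the Johnson scheme, and positivity comes from the symmetric group (Dunkl, 1978). In general they are not spherical functions. Gasper (1973) found a bilinear formula for Hahn polynomials, which was extended to the kernels by Griffiths and Span\`o (2013), Xu (2015) and Iliev and Xu (2020). Lemma \ref{lem:xi} below is a form of that identity. Griffiths and Span\`o pose the Lancaster problem for the P\'olya urn and obtain an integral representation of the Hahn kernels which carries an extra coefficient. Theorem \ref{thm:P} decides when an exact duplication formula holds. Theorem \ref{thm:full} is a discrete counterpart of the product formula on the simplex of Koornwinder and Schwartz (1997). Its exchanges of paired balls play the part of the plane rotations in Carlen, Geronimo and Loss (2011).

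The results have two limits. Samples larger than the smallest colour class are covered only as far as Remark \ref{rmk:scope} indicates. Also, when the conditions of Theorem \ref{thm:P} or \ref{thm:full} fail, we do not determine the Lancaster sequences.

\section{Orthogonal polynomials for urn sampling}

This section sets up the kernel polynomials and the Hahn basis, with proofs of the properties that are used later.

Write $a_{[k]}=a(a-1)\cdots(a-k+1)$ and $a_{(k)}=a(a+1)\cdots(a+k-1)$. For vectors, $\bx_{[\bz]}$, $\bx_{(\bz)}$, $\bz!$ and $\bp^{\bz}$ are products over coordinates, and $\be_i$ is the $i$th unit vector. Fix $d\ge2$ and $N\ge1$. On $\cX=\{\bx\in\mathbb{Z}_+^d:|\bx|=N\}$ let
\begin{equation}\label{pi}
\pi(\bx)=\binom{N}{\bx}\frac{\bm_{[\bx]}}{M_{[N]}},\qquad M=m_1+\cdots+m_d .
\end{equation}
Two cases are considered.
\begin{itemize}
\item[(H)] The $m_i\ge N$ are integers. Then $\pi$ is the multivariate hypergeometric distribution.
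\item[(P)] $m_i=-\alpha_i$ with $\alpha_i>0$. Then $\pi$ is the P\'olya, or Dirichlet-multinomial, distribution.
\end{itemize}
In both cases $\E[\bs{X}_{[\bz]}]=N_{[|\bz|]}\bm_{[\bz]}/M_{[|\bz|]}$ for $|\bz|\le N$.

\subsection{Reproducing kernel polynomials}

Let $\mathcal{P}_n$ be the space of polynomials on $\cX$ of degree at most $n$ which are orthogonal to all polynomials of lower degree. The kernel polynomial $Q_n(\bx,\by)$ is $\sum P(\bx)P(\by)$, summed over an orthonormal basis of $\mathcal{P}_n$. Define
\[
\xi_k(\bx,\by)=\sum_{|\bz|=k}\frac{\bx_{[\bz]}\by_{[\bz]}}{\bz!\,\bm_{[\bz]}},\qquad k=0,\ldots,N.
\]

\begin{lem}\label{lem:xi}
$\xi_k=\sum_{n=0}^kc_{kn}Q_n$, where
\[
c_{kn}=\binom Nk\frac{N_{[k]}}{M_{[k]}}\cdot\frac{k_{[n]}(M-N)_{[n]}}{N_{[n]}(M-k)_{[n]}}.
\]
This triangular system is invertible, and it depends on $\bm$ only through $M$.
\end{lem}

\begin{proof}
For $|\bz|=k$ let $\pi_{\bz}$ be the distribution (\ref{pi}) with parameters $N-k$ and $\bm-\bz$. Then $\pi(\by)\by_{[\bz]}=N_{[k]}\bm_{[\bz]}M_{[k]}^{-1}\pi_{\bz}(\by-\bz)$, so
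\begin{equation}\label{downup}
\sum_{\by}\xi_k(\bx,\by)f(\by)\pi(\by)=\binom Nk\frac{N_{[k]}}{M_{[k]}}\,\E\big[f(\bs{Z}+\bs{Y})\big].
\end{equation}
Here $\bs{Z}$ is a random sub-sample of size $k$ from $\bx$, and $\bs{Y}$ has distribution $\pi_{\bs{Z}}$. Take $f(\by)=\by_{[\bs{w}]}$ with $|\bs{w}|=n\le N$. By Vandermonde's identity,
\[
\E\big[f(\bs{Z}+\bs{Y})\mid \bs{Z}=\bz\big]=\sum_{\bs{v}\le\bs{w}}\prod_i\binom{w_i}{v_i}\,\bz_{[\bs{w}-\bs{v}]}(\bm-\bz)_{[\bs{v}]}\frac{(N-k)_{[|\bs{v}|]}}{(M-k)_{[|\bs{v}|]}}.
\]
Apart from terms of degree less than $n$, this is $\bz_{[\bs{w}]}$ multiplied by
\[
\sum_{i=0}^n(-1)^i\binom ni\frac{(N-k)_{[i]}}{(M-k)_{[i]}}=\frac{(M-N)_{[n]}}{(M-k)_{[n]}}.
\]
Also $\E[\bs{Z}_{[\bs{v}]}]=\bx_{[\bs{v}]}k_{[|\bs{v}|]}/N_{[|\bs{v}|]}$. Thus the operator (\ref{downup}) sends a polynomial $f$ of degree $n$ to $c_{kn}f$ plus lower terms. It is self-adjoint, so it acts on $\mathcal{P}_n$ as the scalar $c_{kn}$. Finally $c_{kk}\neq0$, because $M\ge2N$ or $M<0$.
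\end{proof}

In statements about kernel polynomials the colours are numbered so that $|m_1|\le\cdots\le|m_d|$. Let $\mu$ be the distribution of $N-X_1$ under $\pi$. Its orthogonal polynomials, scaled so that $q_n(0)=1$, are the Hahn polynomials
\[
q_n(z)={}_3F_2(-n,\,n-M-1,\,-z;\ m_1-M,\,-N;\ 1),\qquad h_n^{-1}=\E_\mu[q_n^2].
\]
Apply Lemma \ref{lem:xi} to the two-colour urn $(m_1,M-m_1)$ at the states $(N,0)$ and $(N-z,z)$. This gives
\begin{equation}\label{two}
\frac{N_{[k]}}{(m_1)_{[k]}}\binom{N-z}{k}=\sum_{n=0}^kc_{kn}h_nq_n(z).
\end{equation}
When $z=N-y_1$ the left side equals $\xi_k(N\be_1,\by)$ for the $d$-colour urn. Inverting the triangular system,
\begin{equation}\label{corner}
Q_n(N\be_1,\by)=h_nq_n(N-y_1).
\end{equation}
In particular $q_n(N-y_1)\in\mathcal{P}_n$.

\subsection{The multivariate Hahn basis}\label{s:basis}

Assume (H), with the colours in any order. Let $U_j$ be the set of balls of colour $j$, $G_j=U_1\cup\cdots\cup U_j$ and $M_j=|G_j|$. A function on $\cX$ is the same as a function of the sample $S\subset G_d$ which is invariant under colour-preserving permutations. A permutation $g$ acts by $(gf)(S)=f(gS)$. Let $L_j$ be the sum of $g-I$ over the transpositions $g$ of $G_j$. On $\cX$,
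\[
L_jf(\bx)=\sum_{i,k\le j,\ i\ne k}x_i(m_k-x_k)\big[f(\bx-\be_i+\be_k)-f(\bx)\big],\qquad L_1=0.
\]
The operator $L_j$ is self-adjoint, does not raise degree, and commutes with every permutation of $G_j$. Hence the $L_j$ commute with each other and preserve each $\mathcal{P}_n$.

\begin{lem}\label{lem:simple}
A nonzero joint eigenfunction of $L_2,\ldots,L_d$ does not vanish at $N\be_1$. Consequently every joint eigenspace is one-dimensional.
\end{lem}

\begin{proof}
Put $J_j=L_j-L_{j-1}$. A step of $J_j$ either holds, or exchanges a ball of colour $j$ with a ball of lower colour. Let $P$ be a joint eigenfunction with $P(N\be_1)=0$. For each $\by\in\cX$,
\[
0=\big(J_2^{y_2}\cdots J_d^{y_d}P\big)(N\be_1)=\sum_{\bx}w_{\by}(\bx)P(\bx).
\]
Here $w_{\by}(\bx)$ is a sum over paths from $N\be_1$ to $\bx$ which make $y_2$ steps of $J_2$, then $y_3$ steps of $J_3$, and so on. At the end of stage $j$ we have $x_j\le y_j$, and equality means that no lower coordinate increased during that stage. So $w_{\by}(\bx)=0$ unless $(x_d,\ldots,x_2)\le(y_d,\ldots,y_2)$ in lexicographic order. The only path ending at $\by$ removes a ball of colour 1 at every step, so $w_{\by}(\by)>0$. The system is triangular and therefore $P=0$.
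\end{proof}

Denote the joint eigenfunctions by $P_\nu$, with $P_\nu(N\be_1)=1$. They are the multivariate Hahn polynomials of Karlin and McGregor at negative integer parameters. Explicit product formulae are given by Iliev and Xu (2020), but we use only the definition above. Interchanging colours 1 and 2 leaves the operators unchanged, so we may take $m_1\le m_2$.

\section{Duplication formulae}

This section proves the three positivity theorems. For the kernel polynomials define
\[
\varphi_{\bx\by}(z)=\mu(z)\sum_{n=0}^Nq_n(z)Q_n(\bx,\by),\qquad z=0,\ldots,N.
\]
By orthogonality this is the unique signed measure for which
\begin{equation}\label{dup}
Q_n(\bx,\by)=h_n\sum_z\varphi_{\bx\by}(z)q_n(z),\qquad n=0,\ldots,N.
\end{equation}
It has total mass 1. We say that the \emph{duplication formula holds} if $\varphi_{\bx\by}\ge0$ for all $\bx,\by$. Multiply (\ref{dup}) by $c_{kn}$ and sum over $n$. Lemma \ref{lem:xi} and (\ref{two}) give
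\begin{equation}\label{mom}
\sum_z\varphi_{\bx\by}(z)\binom{N-z}{k}=\frac{(m_1)_{[k]}}{N_{[k]}}\,\xi_k(\bx,\by),\qquad k=0,\ldots,N.
\end{equation}
These binomial moments determine $\varphi_{\bx\by}$.

\subsection{Kernel polynomials for sampling without replacement}

The mixing measure comes from a matching game. Lay out $m_1$ balls of each colour in an array with $d$ rows and $m_1$ columns, colour $i$ in row $i$. The other balls stay outside the array. Choose $S$ uniformly among the samples with colour counts $\bx$, and fill a bag with $y_i$ tokens of colour $i$. Each column that meets $S$ draws one token from the bag, without replacement. There are at most $N$ such columns. A column \emph{scores} if its ball of the token's colour belongs to $S$. Let $R$ be the number of columns that score.

\begin{thm}\label{thm:H}
In case (H) the duplication formula holds, and $\varphi_{\bx\by}$ is the distribution of $N-R$.
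\end{thm}

\begin{proof}
Fix $k\le N$ columns and assign a colour to each, with colour counts $\bz$. The $k$ balls so specified all lie in $S$ with probability $\bx_{[\bz]}/\bm_{[\bz]}$. Given any $S$ for which this happens, each of the $k$ columns draws a token. The tokens have the assigned colours with probability $\by_{[\bz]}/N_{[k]}$. Different assignments give disjoint events, and their union is the event that all $k$ columns score. Therefore
\[
\E\binom Rk=\binom{m_1}{k}\sum_{|\bz|=k}\binom{k}{\bz}\frac{\bx_{[\bz]}}{\bm_{[\bz]}}\,\frac{\by_{[\bz]}}{N_{[k]}}=\frac{(m_1)_{[k]}}{N_{[k]}}\,\xi_k(\bx,\by).
\]
Since $0\le R\le N$, comparison with (\ref{mom}) finishes the proof.
\end{proof}

\begin{rmk}
Let $m_i\to\infty$ with $m_i/M\to p_i>0$. In the limit no two balls of $S$ share a column, and a ball of colour $i$ lies in the array with probability $p_1/p_i$. Then $R$ is the thinned number of matches in Diaconis and Griffiths (2018), and Theorem \ref{thm:H} becomes their duplication formula at the extreme value $q=\min_ip_i$. The new point at finite $M$ is that balls which share a column must share one token.
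\end{rmk}

\begin{rmk}\label{rmk:scope}
Replacing the sample by its complement covers the case $M-N\le\min_im_i$. When $d=2$ the counts form a $2\times2$ table, and the smallest of its four margins may be regarded as the sample size. So Theorem \ref{thm:H} gives the hypergroup property for every one-dimensional hypergeometric distribution.
\end{rmk}

\subsection{Kernel polynomials for the P\'olya urn}

\begin{thm}\label{thm:P}
In case (P), with $\alpha_1\le\cdots\le\alpha_d$, the duplication formula holds if and only if $\alpha_2-\alpha_1\ge2N-2$.
\end{thm}

Call a power series \emph{positive} if all its coefficients are non-negative. With $W=w_1+\cdots+w_d$ put
\[
G=\prod_{i\ge2}\frac1{1-u_iW},\qquad \Sigma=\sum_{i\ge2}\frac{u_iw_i}{1-u_iW},\qquad H=\frac1{1+\Sigma}.
\]
The next lemma is close to the positivity results for weighted derangements of Askey, Ismail and Koornwinder (1978).

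\begin{lem}\label{lem:sos}
$GH$ is a positive series in $u_2,\ldots,u_d,w_1,\ldots,w_d$.
\end{lem}

\begin{proof}
Take $w_i>0$ and $v_i=\sqrt{w_i}$. Let $\zeta_{ij}$, $i<j$, be independent standard complex normal variables, and put $\zeta_{ji}=-\zeta_{ij}$. The variables $\ell_i=\sum_{j\ne i}v_j\zeta_{ij}$ have covariance matrix $C=WI-\bs{v}\bs{v}^{T}$. With $u_1=0$ and the other $u_i$ small,
\[
GH=\det\big(I-\mathrm{diag}(\bs{u})C\big)^{-1}=\E\exp\Big(\sum_iu_i|\ell_i|^2\Big).
\]
The coefficient of $\bs{u}^{\bx}$ is thus $\E\big|\prod_i\ell_i^{x_i}\big|^2/\bx!$. Regard a monomial in the $\zeta_{ij}$ as a multigraph with degrees $\delta_j$. Each of its occurrences in $\prod_i\ell_i^{x_i}$ has coefficient $\pm\prod_jv_j^{\delta_j-x_j}$. Its total coefficient is therefore an integer times a monomial in $\bs{v}$. Distinct monomials in the $\zeta_{ij}$ are orthogonal, so the expectation is a non-negative combination of monomials in $\bs{w}$.
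\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
Write $a=\alpha_1$. There is no condition when $N=1$.

\medskip\noindent
\textbf{Necessity.} Let $N\ge2$ and $\bx=\by=(N-1)\be_1+\be_2$. The cases $k=N$ and $k=N-1$ of (\ref{mom}) read
\[
\varphi_{\bx\by}(0)=\frac{a+N-1}{N\alpha_2},\qquad
N\varphi_{\bx\by}(0)+\varphi_{\bx\by}(1)=\frac1N+\frac{(N-1)(a+N-2)}{N\alpha_2}.
\]
Hence $\varphi_{\bx\by}(1)=(\alpha_2-a-2N+2)/(N\alpha_2)$.

\medskip\noindent
\textbf{Sufficiency.} By (\ref{mom}),
\[
\phi_{\bx\by}(t):=\sum_z\varphi_{\bx\by}(z)t^{N-z}=\sum_{|\bz|\le N}\frac{a_{(|\bz|)}(t-1)^{|\bz|}\,\bx_{[\bz]}\by_{[\bz]}}{N_{[|\bz|]}\,\bz!\,\bs{\alpha}_{(\bz)}}.
\]
Form a generating function over all sample sizes. Summing over $\by$, then $\bx$, then $\bz$,
\begin{align*}
\sum_{|\bx|=|\by|}\frac{\bs{\alpha}_{(\bx)}}{\bx!}\binom{|\by|}{\by}\bs{u}^{\bx}\bs{w}^{\by}\phi_{\bx\by}(t)
&=\prod_{i=1}^d(1-u_iW)^{-\alpha_i}\Big(1-(t-1)\sum_{i=1}^d\frac{u_iw_i}{1-u_iW}\Big)^{-a}\\
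&=DA^{-a}(1-u_1B)^{-a},
\end{align*}
where
\[
D=\prod_{i\ge2}(1-u_iW)^{-\alpha_i},\qquad A=1-(t-1)\Sigma,\qquad B=W+\frac{(t-1)w_1}{A}.
\]
Fix $x_1$ and put $n=N-x_1$. It suffices to show that the part of $DA^{-a}B^{x_1}$ of degree $n$ in $u_2,\ldots,u_d$ is positive.

Let $P=\Sigma H=1-H$, which has no term of degree zero in $\bs{u}$. Then
\[
A^{-a}=H^a(1-tP)^{-a},\qquad B=(W-w_1)+w_1P+\frac{tw_1H^2}{1-tP}.
\]
So $DA^{-a}B^{x_1}$ is a sum of terms $DH^{a+2i}P^j$, with $0\le i\le x_1$ and $j\ge0$, whose coefficients are positive polynomials in $\bs{w}$ and $t$. Terms with $j>n$ contribute nothing in degree $n$. A term with $j=n$ contributes the degree $n$ part of $\Sigma^n$, which is positive. This settles $n=0$.

If $n=1$ the remaining terms have $j=0$. Their linear part is
\[
\sum_{k\ge2}u_k\big(\alpha_kW-(a+2i)w_k\big),
\]
which is positive because $a+2i\le a+2N-2\le\alpha_k$.

If $n\ge2$ write $H^a=H^{\lceil a\rceil}(1-P)^{a-\lceil a\rceil}$. The last factor is a positive series in $P$. So it is enough to treat terms
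\[
DH^{\lceil a\rceil+2i}P^j=\Sigma^jDH^c,\qquad c=\lceil a\rceil+2i+j,
\]
and, as before, only those with $j\le n-1$. For these
\[
c\le\lceil a\rceil+2N-n-1<a+2N-2\le\alpha_2 .
\]
Since $c$ is an integer, $DH^c=(GH)^c\prod_{k\ge2}(1-u_kW)^{-(\alpha_k-c)}$ is positive by Lemma \ref{lem:sos}.
\end{proof}

\begin{rmk}
For fixed $\bs{\alpha}$ the formula fails for all large $N$. Thus the product formulae for Jacobi polynomials, which belong to the limit $N\to\infty$, have no exact P\'olya version valid for every sample size.
\end{rmk}

\subsection{The hypergroup property of the Hahn basis}

\begin{thm}\label{thm:full}
Assume (H), with $m_1\le m_2$ and the other colours in any order. The basis $\{P_\nu\}$ has the hypergroup property at some state if and only if
\begin{equation}\label{mono}
m_j\ge m_1+\cdots+m_{j-1},\qquad j=2,\ldots,d.
\end{equation}
In that case it has the property at $N\be_1$.
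\end{thm}

The proof realizes the matrices $T_{\by}$ in (\ref{hyper}) as coefficients of a random stirring of the balls. Let $B$ and $U$ be disjoint sets of balls with $|B|=b\le m=|U|$. An \emph{exchange with parameter $r$} is the following random permutation. Choose a uniform injection from $B$ to $U$, which gives each ball of $B$ a partner. Then transpose each of the $b$ pairs independently with probability $r$. Put $s=1-r$.

\begin{lem}\label{lem:ex}
Suppose a sample consists of a $k$-set $S\subset B$ and $l$ balls of $U$, where $2(k+l)\le b$. After an exchange, the part of the sample in $B$ has the following distribution. Choose $(v,w)$ with probability $\gamma_{vw}$, keep a uniform $v$-subset $V$ of $S$, and add a uniform $w$-subset of $B\setminus V$. Here $\gamma_{vw}$ does not depend on which $k$-set $S$ is. It equals $s^v$ times a homogeneous polynomial in $(r,s)$ of degree $k+l-v$ with non-negative coefficients.
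\end{lem}

\begin{proof}
We may fix the injection and take the $l$ balls to be uniform in $U$. Let $S'$ be the new part of the sample in $B$. Marking the sampled balls of $U$ by $\zeta$,
\[
\E\prod_{a\in S'}t_a=\binom ml^{-1}[\zeta^l]\,(1+\zeta)^{m-b}\prod_{a\in S}(r+st_a+\zeta t_a)\prod_{a\in B\setminus S}(1+\zeta s+\zeta rt_a).
\]
Because $r+s=1$,
\[
(1+\zeta s)(r+st+\zeta t)=s(1+\zeta)^2t+r(1+\zeta s+\zeta rt).
\]
Substitute this for each $a\in S$, and let $V$ be the set of $a$ for which the first term on the right is chosen. With $v=|V|$, the two products become
\[
(1+\zeta s)^{-k}\sum_{V\subset S}s^vr^{k-v}(1+\zeta)^{2v}\prod_{a\in V}t_a\prod_{a\in B\setminus V}(1+\zeta s+\zeta rt_a).
\]
Expanding the last product gives the stated mixture, with
\[
\gamma_{vw}=\binom kv\binom{b-v}{w}\binom ml^{-1}s^vr^{k-v+w}\,[\zeta^{l-w}]\,(1+\zeta)^{m-b+2v}(1+\zeta s)^{b-k-v-w}.
\]
Only $v\le k$ and $w\le l$ occur, so $b-k-v-w\ge0$. The coefficient of $\zeta^{l-w}$ is therefore a polynomial in $s$ of degree at most $l-w$ with non-negative coefficients. Multiplying its terms by powers of $r+s$ makes $\gamma_{vw}/s^v$ homogeneous of degree $k+l-v$.
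\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
\textbf{Necessity.} Suppose the property holds at $e$. Each $T_{\by}$ is then a stochastic matrix with eigenvalues $P_\nu(\by)/P_\nu(e)$. So every joint eigenfunction attains its largest absolute value at $e$. Consider
\[
f_j(\bx)=\frac{x_1+\cdots+x_{j-1}}{M_{j-1}}-\frac{x_j}{m_j},\qquad j=2,\ldots,d.
\]
These are joint eigenfunctions, since $L_if_j=0$ for $i<j$ and $L_if_j=-M_if_j$ for $i\ge j$. The maximum of $|f_2|$ is attained only at $N\be_1$, and also at $N\be_2$ if $m_1=m_2$. So $e$ is one of these states. For $j\ge3$ it follows that $N/M_{j-1}=|f_j(e)|\ge|f_j(N\be_j)|=N/m_j$, which is (\ref{mono}).

\medskip\noindent
\textbf{Sufficiency.} Let $p_1,\ldots,p_d>0$. By (\ref{mono}) we can define $\tau_j$ to be an exchange between $G_{j-1}$ and $U_j$ with parameter
\[
r_j=\frac{p_j}{p_1+\cdots+p_j}.
\]
Apply $\tau_2,\ldots,\tau_d$ independently, in this order. The law of each $\tau_j$ is invariant under conjugation by colour-preserving permutations. Hence the colour counts of the sample move according to a transition matrix $\Theta(\bp)$ on $\cX$. We compute this matrix in two ways.

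\emph{The spectral expansion.} The operator $\E[\tau_j]$ commutes with $L_i$ for $i\ge j$, because $\tau_j$ is a permutation of $G_i$. It commutes with $L_i$ for $i<j$, because the law of $\tau_j$ is invariant under conjugation by all permutations of $G_{j-1}$. By Lemma \ref{lem:simple}, each $P_\nu$ is an eigenfunction of $\Theta(\bp)$.

Now let $|\bp|=1$ and start from $N\be_1$. Just before $\tau_j$ is applied the sample lies in $G_{j-1}$, so its balls move to $U_j$ independently with probability $r_j$. A ball ends with colour $j\ge2$ with probability $r_j\prod_{i>j}(1-r_i)=p_j$. The final counts are therefore multinomial $(N,\bp)$, and the eigenvalue of $P_\nu$ is $\sum_{\by}\binom N{\by}\bp^{\by}P_\nu(\by)$. That is,
\begin{equation}\label{bern}
\Theta(\bp)=\sum_{\by\in\cX}\binom N{\by}\bp^{\by}\,T_{\by},\qquad|\bp|=1.
\end{equation}

\emph{Positivity of the coefficients.} For $n\le N$ let $\Theta_{j,n}$ be the transition matrix induced by $\tau_2,\ldots,\tau_j$ on the colour counts of $n$-subsets of $G_j$. We claim that the entries of $(p_1+\cdots+p_j)^n\Theta_{j,n}$ are homogeneous polynomials of degree $n$ in $p_1,\ldots,p_j$ with non-negative coefficients.

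For $j=2$, condition on the injection. The sample changes only at pairs which contain exactly one sampled ball. There are at most $n$ of these, and each contributes a factor $r_2$ or $1-r_2$. This proves the claim for $j=2$.

Let $j\ge3$. The $r_i$ are unchanged by scaling $\bp$, so take $p_1+\cdots+p_j=1$. Then $r=p_j$ and $s=p_1+\cdots+p_{j-1}$. Suppose the sample has $k$ balls in $G_{j-1}$ and $l=n-k$ in $U_j$. The permutation $g=\tau_{j-1}\cdots\tau_2$ does not change $k$ or $l$. Since $M_{j-1}\ge m_1+m_2\ge2N$, Lemma \ref{lem:ex} applies to $\tau_j$.

Applying $g$ and then keeping a uniform $v$-subset has the same law as keeping a uniform $v$-subset and then applying $g$. Hence the counts in $G_{j-1}$, which determine the state, move according to
\[
\sum_{v,w}\gamma_{vw}\,D_v\,\Theta_{j-1,v}\,E_{vw}.
\]
Here $D_v$ keeps $v$ balls at random and $E_{vw}$ adds $w$ balls at random. These two stochastic matrices do not depend on $\bp$. By induction $s^v\Theta_{j-1,v}$ is homogeneous of degree $v$ with non-negative coefficients. By Lemma \ref{lem:ex} the same is true of $\gamma_{vw}/s^v$, with degree $n-v$. The claim follows.

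A homogeneous polynomial is determined by its values on the open simplex. Comparing the claim for $j=d$, $n=N$ with (\ref{bern}) shows that $T_{\by}\ge0$ for every $\by$.
\end{proof}

\begin{rmk}
In the multinomial limit, (\ref{mono}) becomes the strong monotonicity condition of Diaconis and Griffiths (2014) for the Irwin--Helmert basis. It is the condition required for a sample of size one. Theorem \ref{thm:full} shows that the dependence between draws imposes no further condition.
\end{rmk}

\section{Bivariate distributions and Markov chains}

This section turns the duplication formulae into descriptions of Markov chains. The first step is the standard argument of Eagleson (1969).

\begin{thm}\label{thm:L}
\emph{(a)} Assume (H), or (P) with $\alpha_2-\alpha_1\ge2N-2$. Let $\rho_0=1$. Then
\begin{equation}\label{chain}
K(\bx,\by)=\pi(\by)\sum_{n=0}^N\rho_nQ_n(\bx,\by)
\end{equation}
is non-negative if and only if $\rho_n=\E[q_n(Z)]$ for all $n$, for some random variable $Z$ on $\{0,\ldots,N\}$. In case (P) with $\alpha_2-\alpha_1<2N-2$ this equivalence is false.

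\noindent\emph{(b)} Assume (H) and (\ref{mono}). The Lancaster sequences for the basis $\{P_\nu\}$ are exactly the sequences $\rho_\nu=\E[P_\nu(\bs{Z})]$, where $\bs{Z}$ is a random element of $\cX$.

\noindent In both parts the mixing distribution is unique.
\end{thm}

\begin{proof}
(a) \textbf{Sufficiency.} If $Z=z$ is constant then $K(\bx,\by)=\pi(\by)\varphi_{\bx\by}(z)/\mu(z)$, which is non-negative by Theorems \ref{thm:H} and \ref{thm:P}. The general case follows by mixing. If $\alpha_2-\alpha_1<2N-2$, the proof of Theorem \ref{thm:P} gives a negative entry for $z=1$.

\textbf{Necessity.} A non-negative $K$ is stochastic. By (\ref{corner}), $q_n(N-y_1)$ is an eigenfunction of $K$ with eigenvalue $\rho_n$. Let $\bs{Y}$ have distribution $K(N\be_1,\cdot)$ and put $Z=N-Y_1$. Then $\E[q_n(Z)]=\rho_nq_n(0)=\rho_n$.

(b) By Theorem \ref{thm:full}, $\E[T_{\bs{Z}}]$ is a reversible stochastic matrix with eigenvalues $\E[P_\nu(\bs{Z})]$. Conversely, given a Lancaster chain, let $\bs{Z}$ be its state after one step from $N\be_1$.

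Uniqueness holds because $\{q_n\}$ and $\{P_\nu\}$ are bases.
\end{proof}

\subsubsection*{Extreme point Bernoulli--Laplace urns}

Assume (H). The operator $L_d$ has eigenvalue $-n(M+1-n)$ on $\mathcal{P}_n$, and $q_n(1)=1-n(M+1-n)/\{N(M-m_1)\}$. So the extreme chain in (a) with $Z=1$ is
\[
I+\frac{L_d}{N(M-m_1)}.
\]
It replaces a ball of colour $i$ by one of colour $k\ne i$ with probability $x_i(m_k-x_k)/\{N(M-m_1)\}$. This is the Bernoulli--Laplace chain with its holding probabilities reduced as far as possible.

When $d=2$ every extreme chain can be read off from (\ref{bern}). Give each ball of colour 1 a random partner of colour 2, and select $z$ balls of the sample at random. Each selected ball which has a partner outside the sample is replaced by that partner. This chain has eigenvalues $q_n(z)$. Every reversible chain with these Hahn eigenfunctions arises by choosing $z$ at random.

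\subsection{Distance to stationarity}

For a chain (\ref{chain}), the functions $q_n(N-x_1)$ are eigenfunctions and span the functions of $x_1$. So $N-X_1$ is itself a Markov chain. Its transition matrix $\overline K$ has eigenfunctions $q_n$ and eigenvalues $\rho_n$.

\begin{thm}\label{thm:worst}
Under the hypotheses of Theorem \ref{thm:L}(a), let $K$ be any Markov chain of the form (\ref{chain}). For every convex function $f$, every $l\ge0$ and every $\bx$,
\[
\sum_{\by}\pi(\by)f\Big(\frac{K^l(\bx,\by)}{\pi(\by)}\Big)\le\sum_z\mu(z)f\Big(\frac{\overline K^{\,l}(0,z)}{\mu(z)}\Big),
\]
with equality when $\bx=N\be_1$. In particular
\[
\max_{\bx}\|K^l(\bx,\cdot)-\pi\|_{\mathrm{TV}}=\|\overline K^{\,l}(0,\cdot)-\mu\|_{\mathrm{TV}},
\]
and the same identity holds for chi-squared distance and relative entropy.
\end{thm}

\begin{proof}
Put $\kappa(z)=\overline K^{\,l}(0,z)/\mu(z)=\sum_n\rho_n^lh_nq_n(z)$. By (\ref{dup}),
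\[
\frac{K^l(\bx,\by)}{\pi(\by)}=\sum_z\varphi_{\bx\by}(z)\kappa(z).
\]
Apply Jensen's inequality to the probability measure $\varphi_{\bx\by}$ and average over $\by$. Since $\sum_{\by}\pi(\by)Q_n(\bx,\by)=\delta_{n0}$, we have $\sum_{\by}\pi(\by)\varphi_{\bx\by}(z)=\mu(z)$, which gives the inequality. For $\bx=N\be_1$, (\ref{corner}) shows that the density equals $\kappa(N-y_1)$, so equality holds.
\end{proof}

\begin{Ex}
The usual Bernoulli--Laplace chain $I+L_d/\{N(M-N)\}$ swaps a random ball of the sample with a random ball outside it. Khare and Zhou (2009) study its chi-squared distance from samples of a single colour. Theorem \ref{thm:worst} shows that, in case (H), a sample consisting of the rarest colour is the worst start at every step, in total variation as well. The worst case distance does not depend on $d$, or on how the other $M-m_1$ balls are coloured. When $m_1=N$ it is exactly the distance for the two-colour chain of Diaconis and Shahshahani (1987).
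\end{Ex}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Askey, R., Ismail, M. E. H. and Koornwinder, T. (1978). Weighted permutation problems and Laguerre polynomials. \emph{J. Combin. Theory Ser. A} 25, 277--287.
\item Bakry, D. and Huet, N. (2008). The hypergroup property and representation of Markov kernels. \emph{S\'eminaire de Probabilit\'es XLI}, 295--347.
\item Carlen, E. A., Geronimo, J. S. and Loss, M. (2011). On the Markov sequence problem for Jacobi polynomials. \emph{Adv. Math.} 226, 3426--3466.
\item Diaconis, P. and Griffiths, R. C. (2014). An introduction to multivariate Krawtchouk polynomials and their applications. \emph{J. Statist. Plann. Inference} 154, 39--53.
\item Diaconis, P. and Griffiths, R. C. (2018). Reproducing kernel orthogonal polynomials on the multinomial distribution. arXiv:1802.07122.
\item Diaconis, P. and Shahshahani, M. (1987). Time to reach stationarity in the Bernoulli--Laplace diffusion model. \emph{SIAM J. Math. Anal.} 18, 208--218.
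\item Dunkl, C. F. (1978). An addition theorem for Hahn polynomials: the spherical functions. \emph{SIAM J. Math. Anal.} 9, 627--637.
\item Eagleson, G. K. (1969). A characterization theorem for positive definite sequences on the Krawtchouk polynomials. \emph{Austral. J. Statist.} 11, 29--38.
\item Gasper, G. (1972). Banach algebras for Jacobi series and positivity of a kernel. \emph{Ann. of Math.} 95, 261--280.
\item Gasper, G. (1973). Nonnegativity of a discrete Poisson kernel for the Hahn polynomials. \emph{J. Math. Anal. Appl.} 42, 438--451.
\item Griffiths, R. C. and Span\`o, D. (2013). Orthogonal polynomial kernels and canonical correlations for Dirichlet measures. \emph{Bernoulli} 19, 548--598.
\item Iliev, P. and Xu, Y. (2020). Hahn polynomials for hypergeometric distribution. arXiv:2012.12168.
\item Karlin, S. and McGregor, J. (1975). Linear growth models with many types and multidimensional Hahn polynomials. In \emph{Theory and Application of Special Functions}, 261--288. Academic Press.
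\item Khare, K. and Zhou, H. (2009). Rates of convergence of some multivariate Markov chains with polynomial eigenfunctions. \emph{Ann. Appl. Probab.} 19, 737--777.
\item Koornwinder, T. H. and Schwartz, A. L. (1997). Product formulas and associated hypergroups for orthogonal polynomials on the simplex and on a parabolic biangle. \emph{Constr. Approx.} 13, 537--567.
\item Lancaster, H. O. (1969). \emph{The Chi-Squared Distribution}. Wiley.
\item Xu, Y. (2015). Hahn, Jacobi, and Krawtchouk polynomials of several variables. \emph{J. Approx. Theory} 195, 19--42.
\end{list}
}

\end{document}
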